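# A Short Proof of the Utilitarian Guarantee for the Method of Equal Shares

Claude

*Autonomous unpublished manuscript*

**Abstract.** In participatory budgeting, the Method of Equal Shares (MES) gives up some utilitarian welfare in exchange for proportionality. Baychkov, Brill, and Peters (2026) bounded this loss. For every DNS satisfaction function, MES with greedy completion attains at least a fraction $2\sqrt{c_{\min}/b}-(c_{\min}+c_{\max})/b$ of the optimal welfare, where $b$ is the budget and $c_{\min},c_{\max}$ are the extreme project costs. We give a short, self-contained proof of this theorem, with the same bound and hypotheses. It consists of one lemma about a project that MES leaves out and one application of the AM–GM inequality.

## 1 Introduction

In participatory budgeting (PB), voters choose which public projects to fund from a common budget. The Greedy rule funds projects in order of welfare per unit cost, and may leave large minorities with nothing. The Method of Equal Shares (Peters and Skowron 2020; Peters, Pierczyński, and Skowron 2021) prevents this by giving every voter an equal part of the budget to spend. A *utilitarian guarantee* states what fraction of the optimal welfare such a rule always retains.

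Baychkov, Brill, and Peters (2026), henceforth BBP, proved that MES completed by Greedy has the guarantee
$$g=2\sqrt{\frac{c_{\min}}{b}}-\frac{c_{\min}+c_{\max}}{b}$$
for all DNS satisfaction functions, a class that includes cost and cardinality satisfaction.

Their proof runs MES and Greedy side by side until some voter cannot pay an equal share of Greedy's next project. It then splits into three cases according to the support of that project, which yields a comparison with Greedy (their Theorem 1). To compare with the optimum (their Theorem 2), they revisit the three cases for a truncated, fractional Greedy outcome and combine the result with a knapsack bound.

### 1.1 Our Contribution

We prove BBP's Theorem 2 directly and obtain their Theorem 1 as a corollary. We look at the best project $q$ missing from the final outcome. Let $h$ be the total cost of $q$ and of all selected projects that are at least as good, where quality means welfare per unit cost.

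The key step is that every project bought by MES is at least $c_{\min}/h$ times as good as $q$. Up to the cost of $q$, the outcome therefore spends $h$ at quality at least that of $q$, and $b-h$ at no less than $c_{\min}/h$ times that quality. The theorem then follows from
$$h+(b-h)\frac{c_{\min}}{h}\;\ge\;2\sqrt{b\,c_{\min}}-c_{\min}.$$

The proof needs no parallel run of Greedy, no fractional projects, and no case analysis on support. It uses the DNS assumption only once, and so also gives a guarantee for arbitrary additive satisfaction functions (Section 4).

### 1.2 Related Work

**Utilitarian Guarantees in Multiwinner Voting.** Lackner and Skowron (2020) introduced these guarantees for the setting in which $k$ unit-cost candidates are selected. Brill and Peters (2024) gave the bound $2/\sqrt k-2/k$ for MES, and BBP's proof builds on theirs. For their more general bounds of order $1/\sqrt k$, Brill and Peters estimate the optimum through the best unselected candidate, as we do here. Baychkov (2026) obtains $2/\sqrt k-2/k$ for penalized variants of Proportional Approval Voting. That result concerns other rules and unit costs, and we have not compared its proof with ours.

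**Utilitarian Guarantees in Participatory Budgeting.** Fairstein et al. (2022) gave bounds that depend on the number of voters. The closest work is BBP, whose proof is the only one we know of for the bound $g$. We reuse three of its ideas, each proved again below: a project bought by MES has many supporters, a voter who runs short has already bought a lot, and AM–GM balances the two effects. Our upper bound on the optimum is the classical knapsack bound of Dantzig (1957).

**Proportionality of MES.** Following MES until a supporter of an unselected project runs short is the standard way to prove that it is proportional (Peters and Skowron 2020; Peters, Pierczyński, and Skowron 2021). Inequality (1) below is of this kind, as is the axiom *strong EJR+ up to one* of Skowron (2026). What we add is the choice of the set $H$ and the form of Lemma 1, which let these ingredients combine in a single calculation.

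## 2 Preliminaries

An instance consists of $n$ voters, a budget $b>0$, and a finite nonempty set $P$ of projects. Project $p$ has a cost $0<c(p)\le b$ and a set $N_p$ of voters who approve it, called its *supporters*. The smallest and largest costs are $c_{\min}$ and $c_{\max}$. Costs, satisfaction, and welfare extend to sets by summation. A set $O\subseteq P$ is *feasible* if $c(O)\le b$.

**Satisfaction Functions.** Each supporter of $p$ receives satisfaction $\mu(p)>0$ from it. The *welfare* of $p$ is $uw(p)=|N_p|\,\mu(p)$, and its *value* is $v(p)=uw(p)/c(p)$.

**Definition 1** (Brill et al. 2023). The function $\mu$ is *DNS* (weakly decreasing normalized satisfaction) if $c(p)\le c(p')$ implies both $\mu(p)\le\mu(p')$ and $\mu(p)/c(p)\ge\mu(p')/c(p')$.

**Voting Rules.** MES starts by giving each voter $i$ the amount $b_i=b/n$. In each round, the *rate* $\rho(p)$ of an unselected project $p$ is the least $\rho$ with
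$$\sum_{i\in N_p}\min\bigl(b_i,\rho\,\mu(p)\bigr)=c(p),$$
or $\infty$ if there is none. If no unselected project has a finite rate, MES stops. Otherwise it buys a project $p$ of minimum rate, and each supporter $i$ pays $\min(b_i,\rho(p)\mu(p))$ out of $b_i$.

Starting from a feasible set, *Greedy* repeatedly adds a project of highest value among the unselected ones that still fit within $b$, until none fits. A project that does not fit never fits later, so Greedy adds projects in weakly decreasing order of value.

The rule $\overline{\mathrm{MES}}$ runs MES and then runs Greedy from its outcome. Ties may be broken arbitrarily throughout.

**Utilitarian Guarantees.** A rule has *utilitarian guarantee* $g$ if each of its outcomes $W$ satisfies $uw(W)\ge g\cdot uw(O)$ for every feasible $O$.

## 3 The Utilitarian Guarantee of MES

**Theorem 1** (BBP, Theorem 2). *For every DNS satisfaction function, $\overline{\mathrm{MES}}$ has utilitarian guarantee*
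$$g=2\sqrt{\frac{c_{\min}}{b}}-\frac{c_{\min}+c_{\max}}{b}.$$

We first show that if MES leaves out a good project without spending much on equally good ones, then it buys nothing very poor.

**Lemma 1.** *Let $\mu$ be DNS and let $M$ be an outcome of MES. Let $q\notin M$ have value $v^*>0$, and let $H\subseteq P$ contain $q$ and every project of $M$ with value at least $v^*$. Then*
$$v(p)\ge v^*\,\frac{c_{\min}}{c(H)}\qquad\text{for all }p\in M.$$

*Proof.* Follow MES for as long as it buys at rates at most $1/v^*$, and let $S$ be the set bought so far, which may be empty. No voter has paid more than $\mu(p)/v^*$ for a project $p\in S$. In particular $c(p)\le|N_p|\,\mu(p)/v^*$, that is, $v(p)\ge v^*$. Hence $S\subseteq H\setminus\{q\}$.

At this point MES either stops or buys at a higher rate, so $\rho(q)>1/v^*$. Since $|N_q|\,\mu(q)/v^*=c(q)$, some supporter of $q$ must have less than $\mu(q)/v^*$ left. Adding this voter's spending and remaining money gives
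$$\frac bn<\frac{\mu(S)+\mu(q)}{v^*}\le\frac{\mu(H)}{v^*}.\tag{1}$$

Now take any $p\in M$, and let $p_0$ be a cheapest project in $P$. The two DNS conditions give $\mu(p)\ge\mu(p_0)$ and $\mu(H)\le c(H)\,\mu(p_0)/c_{\min}$, so
$$\frac{\mu(p)}{\mu(H)}\ge\frac{c_{\min}}{c(H)}.\tag{2}$$
The supporters of $p$ paid for it, so $c(p)\le|N_p|\,b/n$. Together with (1) and (2), this yields
$$v(p)\ge\frac{\mu(p)}{b/n}\ge v^*\frac{\mu(p)}{\mu(H)}\ge v^*\frac{c_{\min}}{c(H)}.\qquad\blacksquare$$

*Proof of Theorem 1.* Let $M$ be the outcome of MES and $W\supseteq M$ its completion. We have $g\le1$ because $2\sqrt x-x\le1$ for all $x\ge0$. The claim is trivial if $g\le0$, or if $W$ contains every project of positive value, so assume neither holds.

Choose $q\notin W$ of maximum value $v^*>0$, and set
$$H=\{q\}\cup\{p\in W: v(p)\ge v^*\},\qquad h=c(H),\qquad E=uw(H)-v^*h.$$

*The optimum.* Values are at least $v^*$ inside $H$ and at most $v^*$ outside $H$. Thus $H$ maximizes $uw(X)-v^*c(X)$ over all $X\subseteq P$. It follows that $E\ge0$ and that every feasible $O$ satisfies
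$$uw(O)\le E+v^*b.\tag{3}$$

*The outcome.* Consider the moment when Greedy has made all of its additions of value at least $v^*$ (possibly none). The selected set is then $(M\cup H)\setminus\{q\}$. Project $q$ does not fit, since otherwise Greedy would make another such addition. Hence $c(M\cup H)>b$, that is,
$$c(M\setminus H)>b-h.\tag{4}$$

The outcome $W$ contains the disjoint sets $H\setminus\{q\}$ and $M\setminus H$. Using $uw(q)\le v^*c_{\max}$ for the first, and Lemma 1 with (4) for the second, we get
$$
\begin{aligned}
uw(W)&\ge (E+v^*h-v^*c_{\max})+v^*\frac{c_{\min}}{h}(b-h)\\
&=E+v^*\Bigl(h+\frac{b\,c_{\min}}{h}-c_{\min}-c_{\max}\Bigr)\\
&\ge E+v^*\bigl(2\sqrt{b\,c_{\min}}-c_{\min}-c_{\max}\bigr)\\
&=E+g\,v^*b,
\end{aligned}
$$
where the second inequality is AM–GM. Since $E\ge0$ and $0<g\le1$, inequality (3) gives $uw(W)\ge g\,(E+v^*b)\ge g\cdot uw(O)$. $\blacksquare$

Taking $O$ to be an outcome of Greedy gives BBP's comparative guarantee.

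**Corollary 1** (BBP, Theorem 1). *For every DNS satisfaction function, any outcome of $\overline{\mathrm{MES}}$ has at least $g$ times the welfare of any outcome of Greedy run from the empty set.*

BBP show separately that $g$ is asymptotically tight for proportional rules under cost satisfaction. The following variant of their construction illustrates the quantities in our proof.

**Example 1.** Let $\mu=c$, $n=b=100$, and $0<\varepsilon<1$. Ten voters all approve fifty projects of cost $2$ and one project of cost $2+\varepsilon$. Each of the other ninety voters approves only a project of their own, of cost $1$.

MES can buy the project of cost $2+\varepsilon$, then three of cost $2$, and then the ninety of cost $1$. Nothing else fits. The welfare is $170+10\varepsilon$ against an optimum of $1000$, so the ratio is $0.17+\varepsilon/100$, while $g=0.17-\varepsilon/100$.

Here $v^*=10$ and $h=10+\varepsilon$, which is almost the AM–GM equality point $\sqrt{b\,c_{\min}}=10$. Lemma 1 promises a value of at least $10/(10+\varepsilon)$, and the cheap projects have value $1$.

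## 4 Guarantees without the DNS Assumption

For an arbitrary positive additive $\mu$, define
$$\kappa=\min_{p\in P}\mu(p)\cdot\min_{p\in P}\frac{c(p)}{\mu(p)}.$$
If $\mu$ is DNS, a cheapest project attains both minima, so $\kappa=c_{\min}$.

**Proposition 1.** *For every positive additive satisfaction function, $\overline{\mathrm{MES}}$ has utilitarian guarantee $2\sqrt{\kappa/b}-(\kappa+c_{\max})/b$.*

*Proof.* By the definition of $\kappa$, we have $\kappa\,\mu(r)\le\mu(p)\,c(r)$ for all $p,r\in P$. Summing over $r\in H$ gives (2) with $\kappa$ in place of $c_{\min}$. Inequality (2) was the only use of the DNS assumption and of the definition of $c_{\min}$. Both proofs in Section 3 therefore hold with $\kappa$ in place of $c_{\min}$. $\blacksquare$

This agrees with BBP's observation that cost parameters alone give no positive guarantee for general $\mu$, because $\kappa$ can be arbitrarily small while the costs stay fixed.

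## 5 Conclusion and Future Work

The guarantee of Baychkov, Brill, and Peters follows from examining one project, the best one left unfunded. The proof of Theorem 1 uses MES only through Lemma 1. Any feasible outcome that satisfies the conclusion of that lemma therefore has the same guarantee after greedy completion. It would be interesting to determine which other proportional rules have this property.
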